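\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\iom}{\int_\Omega}
\newcommand{\iq}{\iint_Q}
\newcommand{\bt}{\overline\theta}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf Large-data boundedness for doubly degenerate
chemotaxis-consumption systems in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
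\maketitle

\begin{abstract}
We study the no-flux problem for
\[
\left\{
\begin{aligned}
&u_t=\na\cdot(u^{m-1}v\na u)-\na\cdot(f(u)v\na v)+\ell uv,\\
&v_t=\Delta v-uv
\end{aligned}
\right.
\]
in a smoothly bounded, not necessarily convex domain $\Om\subset\R^n$, $n\ge2$, where $m\ge1$, $\ell\ge0$ and $f$ generalizes the prototype $f(s)=s^\alpha$. We prove that initial data of arbitrary size give rise to a global bounded weak solution whenever
\[
0<\alpha<m+\Big(\frac1n-\frac1{2m}\Big)_+ .
\]
Thus all $\alpha<m$ are admissible in every dimension, and for $n<2m$ the value $\alpha=m$ can be passed. For $m=2$ the condition reads $\alpha<\frac94$ if $n=2$, $\alpha<\frac{25}{12}$ if $n=3$, and $\alpha<2$ if $n\ge4$. Earlier large-data results for $m=2$ required $\alpha\le2$ if $n\le3$ and $\alpha<\frac52-\frac n4$ if $n\in\{4,5\}$. The main new ingredient is an estimate, independent of Sobolev embeddings, which bounds the consumption of nutrient at high densities by the dissipation there.

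\smallskip\noindent
\textbf{AMS (2020) Subject Classification}: 35K65; 35B45; 35A01; 92C17
\end{abstract}

\section{Introduction}

Colonies of \textit{Bacillus subtilis} on nutrient-poor agar form branched patterns. Kawasaki et al.\ \cite{Kaw} modelled this by a diffusivity that vanishes with both the bacterial density $u$ and the nutrient concentration $v$, and Leyva, M\'alaga and Plaza \cite{Ley} added a taxis term. The resulting model is the case $m=\alpha=2$ of
\begin{equation}\label{proto}
\left\{
\begin{aligned}
&u_t=\na\cdot(u^{m-1}v\na u)-\na\cdot(u^\alpha v\na v)+\ell uv,\\
&v_t=\Delta v-uv .
\end{aligned}
\right.
\end{equation}

For this model, global solutions were first constructed in one dimension (\cite{W21}, \cite{LW}). For $m=2$, Li \cite{Li} then treated large data with $1<\alpha<\frac32$ if $n=2$ and with $\frac76<\alpha<\frac{13}9$ if $n=3$. Our starting point is the work of Wu \cite{Wu}, who proved global solvability in convex planar domains for
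\begin{equation}\label{wu}
1\le m<4,\qquad m-1<\alpha<\min\Big\{m,\frac m2+1\Big\},
\end{equation}
and on intervals for the corresponding closed range of $\alpha$. Planar $L^\infty$ bounds were obtained in \cite{W24} for $m=2$ and $\alpha<2$, and in \cite{Wu2} for more general $m$. Zhang and Li reached $\alpha=m$ in the plane, first for $m=2$ (\cite{ZL1}) and then for $1\le m\le3$ (\cite{ZL2}).

In higher dimensions the known results concern $m=2$. For $n=3$, global weak solutions were found for $\frac32<\alpha<\frac{19}{12}$ in \cite{DHW} and for $\alpha<2$ in \cite{TY}, and very recently Le \cite{Le2} obtained bounded solutions for $\alpha=2$ in convex domains. For $n\ge4$ the best large-data result we know of is also due to Le \cite{Le1}. It requires convexity, $n\le5$ and $1\le\alpha<\frac52-\frac n4$.

This leaves two questions. Must the admissible range of $\alpha$ shrink to nothing as $n$ grows? Is $\alpha=m$ the limit in low dimensions? We answer both in the negative. We consider
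\begin{equation}\label{s}
\left\{
\begin{aligned}
&u_t=\na\cdot(u^{m-1}v\na u)-\na\cdot(f(u)v\na v)+\ell uv,&&x\in\Om,\ t>0,\\
&v_t=\Delta v-uv,&&x\in\Om,\ t>0,\\
&(u^{m-1}v\na u-f(u)v\na v)\cdot\nu=\na v\cdot\nu=0,&&x\in\p\Om,\ t>0,\\
&u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&&x\in\Om,
\end{aligned}
\right.
\end{equation}
with $m\ge1$ and $\ell\ge0$. We assume that for some $\alpha>0$ and $C_f\ge1$,
\begin{equation}\label{f1}
f\in C^0([0,\infty))\cap C^1((0,\infty)),\qquad f(0)=0,\qquad
|f'(s)|\le C_fs^{\alpha-1}\quad\text{for } s\ge1 .
\end{equation}
When $\alpha\ge m$ we also require
\begin{equation}\label{f2}
f(s)\ge C_f^{-1}s^\alpha\qquad\text{for } s\ge C_f .
\end{equation}
Both conditions hold for all positive multiples of $s^\alpha$ and of $s(s+1)^{\alpha-1}$. The initial data are such that, with some arbitrarily large $K>0$,
\begin{equation}\label{data}
\left\{
\begin{aligned}
&0\le u_0\in L^\infty(\Om),\qquad v_0\in W^{1,\infty}(\Om),\qquad v_0>0\ \text{ in }\overline\Om,\\
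&\|u_0\|_{L^\infty(\Om)}+\|v_0\|_{L^\infty(\Om)}+\|\na\ln v_0\|_{L^\infty(\Om)}\le K .
\end{aligned}
\right.
\end{equation}
We use the following solution concept, which is slightly stronger than that in \cite{Wu}.

\begin{Definition}\label{def}
A global weak solution of \eqref{s} is a pair of nonnegative functions $u\in L^\infty_{loc}(\overline\Om\times[0,\infty))$ and $v\in L^\infty_{loc}([0,\infty);W^{1,\infty}(\Om))$ such that $u^m\in L^2_{loc}([0,\infty);W^{1,2}(\Om))$ and
\begin{align*}
-\int_0^\infty\!\!\iom u\psi_t-\iom u_0\psi(\cdot,0)
&=\int_0^\infty\!\!\iom\Big(-\frac1m v\na u^m+f(u)v\na v\Big)\cdot\na\psi+\ell\int_0^\infty\!\!\iom uv\psi,\\
\int_0^\infty\!\!\iom v\psi_t+\iom v_0\psi(\cdot,0)
&=\int_0^\infty\!\!\iom\na v\cdot\na\psi+\int_0^\infty\!\!\iom uv\psi
\end{align*}
for all $\psi\in C_0^\infty(\overline\Om\times[0,\infty))$.
\end{Definition}

Our first result places no restriction on the dimension.

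\begin{Theorem}\label{th1}
Let $\Om\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary, let $m\ge1$ and $\ell\ge0$, and let $f$ satisfy \eqref{f1} with
\[
\alpha<m .
\]
Then for each $K>0$ there is $C(K)>0$ such that whenever \eqref{data} holds, \eqref{s} has a global weak solution with $1/v\in L^\infty_{loc}(\overline\Om\times[0,\infty))$ and
\begin{equation}\label{bound}
\|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\le C(K)\qquad\text{for a.e. } t>0 .
\end{equation}
\end{Theorem}

The second is, to our knowledge, the first large-data result for \eqref{proto} with $\alpha>m$.

\begin{Theorem}\label{th2}
Let $\Om\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary, let $m>\frac n2$ and $\ell\ge0$, and let $f$ satisfy \eqref{f1} and \eqref{f2} with
\[
m\le\alpha<m+\frac1n-\frac1{2m}.
\]
Then the conclusion of Theorem \ref{th1} holds.
\end{Theorem}

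As in the works quoted above, boundedness leads to stabilization.

\begin{Corollary}\label{cor}
If $u_0\not\equiv0$, then for the solutions from Theorems \ref{th1} and \ref{th2} there is $u_\infty\in L^\infty(\Om)$ such that, as $t\to\infty$ outside a null set of times, $u(\cdot,t)\stackrel*\rightharpoonup u_\infty$ in $L^\infty(\Om)$ and $v(\cdot,t)\to0$ exponentially in $W^{1,\infty}(\Om)$.
\end{Corollary}

\begin{Remark}
Compared with \eqref{wu}, the restrictions $n=2$, $m<4$, $\alpha>m-1$ and $\alpha<\frac m2+1$ have disappeared. So have the convexity of $\Om$ and the positivity of $u_0$, which \cite{Wu} needs for $m\ge3$. On the other hand, \eqref{f1} bounds $f'$, whereas \cite{Wu} bounds only $f$, and we do not discuss classical solvability. Our proofs also apply on intervals, with $n$ replaced by $2$ in all exponents.
\end{Remark}

\begin{Remark}
Theorem \ref{th2} covers the original model $m=\alpha=2$ in all smoothly bounded domains of $\R^2$ and $\R^3$. In particular, the bound in \cite{Le2} holds without convexity and without the assumption $\iom\ln u_0>-\infty$. For this model our solution is unique by \cite[Theorem 1.2]{W26}.
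\end{Remark}

\begin{Remark}
We do not obtain the endpoint $\alpha=m$ when $n\ge2m$, so that the large-data problem for $m=\alpha=2$ remains open for $n\ge4$. Nor do we claim that the bound on $\alpha$ in Theorem \ref{th2} is optimal. The condition $n<2m$ is needed to derive Lemma \ref{lehardy}.
\end{Remark}

The proofs cited above raise the integrability of $u$ by Sobolev interpolation, and this is where the dimension enters. We instead assume that an approximate solution satisfies $u\le U$ up to some time, with $U$ large, and deduce that $u\le\frac34U$. Let $\theta$ be a cut-off to the region where $u$ is comparable to $U$, and put
\[
W=\iint v\theta^2,\qquad E=U^{m-1}\iint v|\na\theta|^2 .
\]
Then $UW$ measures the nutrient consumed in this region, and $E$ the dissipation there. Up to small powers of $U$ and negligible remainders, for $\alpha<m$ we show that
\begin{equation}\label{scheme}
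E\lesssim U^{\alpha-m}\,UW\qquad\text{and}\qquad UW\lesssim E+U^{\alpha-m}\,UW .
\end{equation}
For the first inequality we choose $\theta$ constant along the states of zero flux (Lemma \ref{leent}), in the spirit of the adapted entropies of Audusse and Perthame \cite{AP}. The second inequality is the main point. Where $\theta>0$, nutrient is used up within a time of order $1/U$. Consumption can therefore continue only if $\theta$ changes on this time scale or nutrient diffuses in, and both cost dissipation. We make this precise by testing with an exponential time average of $\theta$. Such averages, and estimates of time differences through the flux, are classical (\cite{Lan}, \cite{AL}). Here we average over the \emph{future}, because $v$ may rise quickly but cannot fall quickly (Lemma \ref{leharn}). By \eqref{scheme}, $W$ is smaller than any power of $1/U$ (Lemma \ref{lekey}), and a De Giorgi iteration concludes.

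For $\alpha\ge m$ this argument still works where $v$ is small compared with $U^{m-\alpha}$. Elsewhere we use a bound for $\na v^{1/m}$ in $L^{2m}(\Om)$ (Lemma \ref{legrad}). Its proof extends to general $n$, $m$ and $\alpha$ the functional $\iom u\ln u-\iom uv+a\iom|\na v|^4/v^3$ that Le \cite{Le2} used for $n=3$ and $m=\alpha=2$. The weighted gradient integrals involved go back to Winkler \cite{W22}.

\section{Some preliminaries}

From now on we assume the hypotheses of Theorem \ref{th1} or of Theorem \ref{th2}. For $\e\in(0,1)$ let $D_\e(s):=(s+\e)^{m-1}$. By mollifying $f$ and cutting it off near the origin, we choose $f_\e\in C^\infty([0,\infty))$ that vanish near $0$, are uniformly bounded on $[0,1]$ and converge to $f$ locally uniformly. We can arrange that they satisfy \eqref{f1}, and \eqref{f2} if $f$ does, with a constant independent of $\e$, again called $C_f$. With the Neumann heat semigroup $(e^{t\Delta})_{t\ge0}$ we set $u_{0\e}:=e^{\e\Delta}u_0$ and $v_{0\e}:=\exp(e^{\e\Delta}\ln v_0)$. These satisfy \eqref{data} once $K$ is enlarged by a factor depending on $\Om$. We consider
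\begin{equation}\label{se}
\left\{
\begin{aligned}
&u_{\e t}=\na\cdot(D_\e(u_\e)v_\e\na u_\e)-\na\cdot(f_\e(u_\e)v_\e\na v_\e)+\ell u_\e v_\e,&&x\in\Om,\ t>0,\\
&v_{\e t}=\Delta v_\e-u_\e v_\e,&&x\in\Om,\ t>0,\\
&\p_\nu u_\e=\p_\nu v_\e=0,&&x\in\p\Om,\ t>0,\\
&u_\e(x,0)=u_{0\e}(x),\quad v_\e(x,0)=v_{0\e}(x),&&x\in\Om .
\end{aligned}
\right.
\end{equation}
Positive constants $c$ and $C$ may change from line to line. They may depend on $\Om,m,\ell,\alpha,f,K$ and on the exponents in use, but never on $\e$, on time, or on the numbers $T$ and $U$ introduced below.

\begin{Lemma}\label{lelocal}
Problem \eqref{se} has a classical solution on a maximal interval $[0,T_{\max,\e})$. It is smooth for $t>0$, and if $T_{\max,\e}<\infty$, then $u_\e$ is unbounded. Moreover,
\begin{equation}\label{basic}
u_\e\ge0,\qquad 0<v_\e\le K,\qquad \iom u_0\le\iom u_\e(\cdot,t)\le C,\qquad
\int_0^{T_{\max,\e}}\!\!\iom u_\e v_\e\le C .
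\end{equation}
\end{Lemma}
\begin{proof}
Local existence follows from Amann's theory \cite{Am}. If $u_\e$ is bounded on a finite time interval, then on that interval $v_\e$ has a positive lower bound and $\na v_\e$ is H\"older continuous. The first equation is then uniformly parabolic, so that H\"older and Schauder estimates (\cite{LSU}) allow the solution to be continued; compare \cite[Lemma 2.1]{Wu}. The maximum principle and integration of both equations give \eqref{basic}.
\end{proof}

Until the end of Section 4 we write $(u,v)$ for $(u_\e,v_\e)$, and we put $w:=\ln v$ and
\begin{gather*}
I_{\sigma,q}:=\iom v^\sigma|\na w|^{2q},\qquad
J_{\sigma,q}:=\iom uv^\sigma|\na w|^{2q},\\
R_{\sigma,q}:=\iom v^\sigma|\na w|^{2q-2}\big(|D^2w|^2+|\na w|^4\big).
\end{gather*}
For $\sigma=1$ the next lemma is a variant of \cite[Lemmas 3.3--3.5]{W22}.

\begin{Lemma}\label{leI}
Let $\sigma=1$ and $q\ge1$, or $\sigma=2$ and $q>1$. Then on $(0,T_{\max,\e})$,
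\begin{equation}\label{I1}
I_{\sigma,q}'+I_{\sigma,q}+cR_{\sigma,q}+J_{\sigma,q}
\le-2q\iom v^\sigma|\na w|^{2q-2}\na w\cdot\na u+C\iom v^\sigma|\na w|^2 ,
\end{equation}
and every $\Theta\in W^{1,\infty}(\Om)$ satisfies
\begin{equation}\label{I2}
\Big|\iom v^\sigma|\na w|^{2q-2}\na w\cdot\na\Theta\Big|
\le C\iom v^\sigma|\Theta|\,|\na w|^{2q-2}\big(|D^2w|+|\na w|^2\big).
\end{equation}
In particular,
\begin{equation}\label{I3}
I_{1,q}'+I_{1,q}+cR_{1,q}\le C\iom u^{q+1}v+CI_{1,1}.
\end{equation}
\end{Lemma}
\begin{proof}
Since $w_t=\Delta w+|\na w|^2-u$, the function $G:=v^\sigma|\na w|^{2q}$ solves
\[
G_t-\Delta G=-v^\sigma|\na w|^{2q-2}\big(P+\sigma u|\na w|^2+2q\na w\cdot\na u\big),
\]
where, with $a:=|D^2w\,\na w|/|\na w|\le|D^2w|$ (and $a:=0$ where $\na w=0$),
\[
P=2q|D^2w|^2+4q(q-1)a^2+4q(\sigma-1)\,\na w\cdot D^2w\,\na w+\sigma(\sigma-1)|\na w|^4 .
\]
We claim that $\iom v^\sigma|\na w|^{2q-2}P\ge cR_{\sigma,q}$. If $\sigma=2$, then
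\[
P\ge2q\big(|D^2w|^2-a^2\big)+\big[2q(2q-1)a^2-4qa|\na w|^2+2|\na w|^4\big],
\]
and the bracket is a positive definite form in $(a,|\na w|^2)$ because $q>1$. If $\sigma=1$, then $P\ge2q|D^2w|^2$, and the claim follows from the Cauchy--Schwarz inequality and
\[
\iom v|\na w|^{2q+2}=-\iom v\,\na\cdot\big(|\na w|^{2q}\na w\big)\le(2q+\sqrt n)\iom v|\na w|^{2q}|D^2w| .
\]
As $\p_\nu w=0$, we have $\p_\nu|\na w|^2\le C|\na w|^2$ on $\p\Om$ (\cite[Lemma 4.2]{MS}). The trace inequality and Young's inequality therefore give, for each $\eta>0$,
\[
\iom\Delta G+I_{\sigma,q}\le C\iom(|\na G|+G)\le\eta R_{\sigma,q}+C(\eta)\iom v^\sigma|\na w|^2 .
\]
This proves \eqref{I1}. An integration by parts yields \eqref{I2}. Taking $\Theta=u$ and using Young's inequality, we obtain \eqref{I3}.
\end{proof}

In the rest of Sections 2--4 we suppose that $T\in(0,T_{\max,\e})$ and $U\ge8$ are such that
\begin{equation}\label{H}
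u\le U\qquad\text{in } Q:=\Om\times(0,T).
\end{equation}
The phrase ``for large $U$'' refers to a threshold that depends only on the quantities on which $C$ may depend.

\begin{Lemma}\label{lest}
For each $q\ge1$,
\begin{equation}\label{st}
\iq v|\na w|^2\le CU\qquad\text{and}\qquad \iq v|\na w|^{2q+2}\le CU^q .
\end{equation}
\end{Lemma}
\begin{proof}
Let $\langle\cdot\rangle$ denote the mean over $\Om$. By Poincar\'e's inequality,
\[
\big\|\sqrt v-\sqrt{\langle v\rangle}\big\|_{L^2(\Om)}\le2\big\|\sqrt v-\langle\sqrt v\rangle\big\|_{L^2(\Om)}\le CI_{1,1}^{1/2}.
\]
Using $\ln\xi\le2(\sqrt\xi-1)$, we find that
\[
\frac d{dt}\iom v\ln\frac v{\langle v\rangle}+I_{1,1}
=\iom uv\ln\frac{\langle v\rangle}v
\le2\iom u\sqrt v\big(\sqrt{\langle v\rangle}-\sqrt v\big)
\le\frac12I_{1,1}+C\iom u^2v .
\]
The differentiated integral is nonnegative, and it is bounded at $t=0$. Since $\iq u^{q+1}v\le CU^q$ by \eqref{basic} and \eqref{H}, the first estimate follows. The second then results from integrating \eqref{I3}.
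\end{proof}

The next lemma says that $v$ cannot decrease at a rate much larger than $U$.

\begin{Lemma}\label{leharn}
There is a constant $C_0\ge e$ such that, with $\lambda:=2U\ln C_0$,
\begin{equation}\label{harn}
v(x,t)\le C_0\,e^{\lambda(s-t)/2}\,v(x,s)\qquad\text{for all } x\in\overline\Om\text{ and } 0\le t\le s\le T .
\end{equation}
\end{Lemma}
\begin{proof}
Put $\tau:=1/U$. By iteration it suffices to show that $v(\cdot,t)\le C_0v(\cdot,s)$ when $s\le t+\tau$. If $t\le\tau$, then by \eqref{data} and comparison,
\[
v(\cdot,t)\le\max v_{0\e}\le C\min v_{0\e}\le Ce^2v(\cdot,s).
\]
For $t>\tau$ we use the Li--Yau inequality, in the form proved by Wang \cite{Wang} for compact manifolds with smooth, possibly nonconvex boundary. It implies that every positive solution $h=h(x,r)$ of the Neumann heat equation in $\Om\times(0,\infty)$ satisfies $h_r\ge-C(1+r^{-1})h$ with $C=C(\Om)$. Hence $h(\cdot,\tau)\le Ch(\cdot,r)$ for $r\in[\tau,2\tau]$. With $h(\cdot,r):=e^{r\Delta}v(\cdot,t-\tau)$, comparison and \eqref{H} give
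\[
v(\cdot,t)\le h(\cdot,\tau)\le Ch(\cdot,\tau+s-t)\le Ce^2v(\cdot,s).\qedhere
\]
\end{proof}

Finally we fix some parameters. Let
\[
\beta:=\alpha-m,\qquad \mu:=\frac1n-\frac1{2m}.
\]
In the situation of Theorem \ref{th1} we may increase $\alpha$ so that $-1<\beta<0$, and we choose $\gamma>0$ with $\beta+2\gamma<0$. In that of Theorem \ref{th2} we have $m>1$ and $0\le\beta<\mu\le\frac{m-1}{2m}$, and we choose $\gamma>0$ with $\beta+2\gamma<\mu$. In both cases $\beta+2\gamma<m-1$, so that
\begin{equation}\label{par}
\Lambda:=U^{m-1},\qquad \chi:=U^\beta,\qquad \kappa:=U^{-\beta-\gamma}
\end{equation}
satisfy
\begin{equation}\label{par2}
\chi\kappa=U^{-\gamma},\qquad \chi U\ge1,\qquad \chi\le\Lambda,\qquad \Lambda^{-1}\le\kappa .
\end{equation}
The region where $v$ exceeds $\kappa$ will enter our estimates through the weight
\begin{equation}\label{om}
\omega:=\one_{\{v>\kappa\}}\,v\,\Big(\chi^2|\na v|^2+\frac U{\Lambda\kappa}\Big).
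\end{equation}
If $\beta<0$, then $\kappa>K$ and thus $\omega\equiv0$ for large $U$. The next section is therefore needed only for Theorem \ref{th2}.

\section{Estimates for $v_\e$ when $\alpha\ge m$}

\subsection{A coupled energy functional}

In this subsection we assume the hypotheses of Theorem \ref{th2}. Let $s_0:=C_f\ge1$ and $\varphi:=f_\e/D_\e$. By \eqref{f1} and \eqref{f2},
\begin{equation}\label{phi}
cs^{1+\beta}\le\varphi(s)\le Cs^{1+\beta}\qquad\text{for } s\ge s_0 .
\end{equation}
We set
\[
X:=\na u-\varphi(u)\na v,\qquad B:=\{x\in\Om:\ u(x,t)>s_0\},\qquad
\cD:=\int_Bu^{m-2-\beta}v|X|^2 .
\]

\begin{Lemma}\label{leG}
There is a function $\mathcal G$ on $[0,T]$ with $\mathcal G\ge-C$ and $\mathcal G(0)\le C$ such that
\[
\mathcal G'+\mathcal G+c\cD\le C\iom u^2v+C\ln U\qquad\text{on }(0,T).
\]
\end{Lemma}
\begin{proof}
Let $\Phi(s):=\int_{s_0}^{\max\{s,s_0\}}\frac1\varphi$, $\Psi(s):=\int_0^s\Phi$ and $\mathcal E:=\iom(\Psi(u)-uv)$. By \eqref{phi} we have $0\le\Phi(s)\le C\ln(1+s)$, so that $-C\le\mathcal E\le C\ln U$ and $\mathcal E(0)\le C$. The gradient of $\Phi(u)-v$ equals $X/\varphi(u)$ in $B$ and $-\na v$ a.e.\ outside $B$. Therefore
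\begin{align*}
\mathcal E'={}&-\int_B\frac{D_\e(u)}{\varphi(u)}v|X|^2
+\int_{\Om\setminus B}v\big(D_\e(u)\na u-f_\e(u)\na v\big)\cdot\na v\\
&+\ell\iom uv(\Phi(u)-v)-\iom u\Delta v+\iom u^2v .
\end{align*}
The first term is at most $-c\cD$. With the bounded function $A(s):=\int_0^{\min\{s,s_0\}}D_\e$ we have
\[
\int_{\Om\setminus B}vD_\e(u)\na u\cdot\na v=-\iom A(u)\big(v\Delta v+|\na v|^2\big).
\]
Since $\Delta v=v(\Delta w+|\na w|^2)$, Young's inequality gives $\mathcal E'+c\cD\le C\iom u^2v+CR_{1,1}+C$. On the other hand, \eqref{I3} and $I_{1,1}\le\eta R_{1,1}+C(\eta)$ show that
\[
I_{1,1}'+I_{1,1}+cR_{1,1}\le C\iom u^2v+C .
\]
Thus $\mathcal G:=\mathcal E+aI_{1,1}$ has the stated properties if the constant $a$ is large enough.
\end{proof}

The dissipation $\cD$ controls two of the gradient functionals from Section 2.

\begin{Lemma}\label{leD}
If $(\sigma,q)=(1,m-\beta)$ or $(\sigma,q)=(2,m)$, then
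\[
I_{\sigma,q}'+I_{\sigma,q}+\frac12J_{\sigma,q}\le C\cD+C\qquad\text{on }(0,T).
\]
\end{Lemma}
\begin{proof}
In both cases $q>1$, so that \eqref{I1} applies. For $\eta\in(0,1)$ let
\[
\Theta:=\min\{u,\,s_0+\eta|\na w|^2\},\qquad B_\eta:=\{u>s_0+\eta|\na w|^2\}\subset B .
\]
Then a.e.\ in $\Om$,
\[
\na u=\na\Theta-\eta\one_{B_\eta}\na|\na w|^2+\one_{B_\eta}\big(X+\varphi(u)v\na w\big).
\]
By \eqref{I2} and Young's inequality, the first two summands contribute at most $C\eta R_{\sigma,q}+C(\eta)$ to the right side of \eqref{I1}. The last integral in \eqref{I1} obeys the same bound. Fixing $\eta$ small, we obtain
\[
I_{\sigma,q}'+I_{\sigma,q}+J_{\sigma,q}
\le2q\int_{B_\eta}\Big(v^\sigma|\na w|^{2q-1}|X|-\varphi(u)v^{\sigma+1}|\na w|^{2q}\Big)+C .
\]
In $B_\eta$ we have $|\na w|^{2q-2}\le Cu^{q-1}$. For $(\sigma,q)=(1,m-\beta)$ it follows that
\[
2qv|\na w|^{2q-1}|X|\le\tfrac12uv|\na w|^{2q}+Cu^{m-2-\beta}v|X|^2\qquad\text{in } B_\eta .
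\]
For $(\sigma,q)=(2,m)$ we use \eqref{phi} to see that
\[
v^2|\na w|^{2m-1}|X|-\varphi(u)v^3|\na w|^{2m}\le\frac{v|\na w|^{2m-2}|X|^2}{4\varphi(u)}\le Cu^{m-2-\beta}v|X|^2\qquad\text{in } B_\eta .
\]
In either case the claim follows.
\end{proof}

\begin{Lemma}\label{legrad}
For all $t\in[0,T]$ we have $\displaystyle\iom v^2|\na w|^{2m}\le C\ln U$.
\end{Lemma}
\begin{proof}
Let $q:=m-\beta$. Since $\beta<\mu$, we can pick $b$ with $\frac1m+2\beta<b<\frac2n$. Then
\[
2-q\le\frac1q\le\frac1m+\beta<b<1 .
\]
The function $F:=\sqrt v\,\big(u^{1-b/2}-s_0^{1-b/2}\big)_+$ satisfies
\[
|\na F|^2\le C\one_B\Big(u^{-b}v|X|^2+u^{2-b}v|\na w|^2+u^{2-b+2\beta}v^3|\na w|^2\Big).
\]
As $u\ge1$ in $B$, we have there $u^{-b}\le u^{m-2-\beta}$ and, by Young's inequality,
\begin{align*}
u^{2-b}|\na w|^2&\le u^{2-\frac1q}|\na w|^2\le u|\na w|^{2q}+u^2,\\
u^{2-b+2\beta}|\na w|^2&\le u^{2-\frac1m}|\na w|^2\le u|\na w|^{2m}+u^2 .
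\end{align*}
Hence $\iom|\na F|^2\le C\big(\cD+J_{1,q}+J_{2,m}+\iom u^2v\big)$. Because $b<\frac2n$, the embedding of $W^{1,2}(\Om)$ into $L^{2/(1-b)}(\Om)$ is compact. H\"older's inequality, the mass bound in \eqref{basic} and Ehrling's lemma thus give, for each $\eta>0$,
\[
\iom u^2v\le C+C\iom F^2u^b\le C+C\|F\|_{L^{2/(1-b)}(\Om)}^2
\le C+\eta\iom|\na F|^2+C(\eta)\iom u^{2-b}v .
\]
Applying Young's inequality to the last term and renaming $\eta$, we conclude that
\[
\iom u^2v\le\eta\big(\cD+J_{1,q}+J_{2,m}\big)+C(\eta).
\]
Now let $\mathcal F:=a\mathcal G+I_{1,q}+I_{2,m}$. Choosing first $a$ large and then $\eta$ small, we infer from Lemmas \ref{leG} and \ref{leD} that $\mathcal F'+\mathcal F\le C\ln U$. As $\mathcal F(0)\le C$ and $\mathcal G\ge-C$, the lemma follows.
\end{proof}

\subsection{A weighted Poincar\'e inequality}

The next lemma is all that we shall use from this section. It is valid under the hypotheses of either theorem. It will be important that the times $s$ and $t$ may differ.

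\begin{Lemma}\label{lehardy}
Let $N\ge1$. For large $U$ the following holds. If $s,t\in[0,T]$, and if $\phi\in C^1(\overline\Om)$ satisfies $|\phi|\le1$ and vanishes outside $\{u(\cdot,s)>U/4\}$, then
\[
\iom\omega(\cdot,t)\phi^2\le CU^{-\gamma}\iom v(\cdot,t)|\na\phi|^2+CU^{-N}I_{1,1}(t).
\]
\end{Lemma}
\begin{proof}
We may assume that $\beta\ge0$, since otherwise $\omega\equiv0$. We evaluate $v$ and $w$ at time $t$ and put
\[
F:=\sqrt v\,\min\{1,v/\kappa\}^{N/\gamma}\,\phi .
\]
By \eqref{basic}, $F$ vanishes outside a set of measure at most $C/U$, which is less than $|\Om|/2$ for large $U$. We apply the Sobolev--Poincar\'e inequality with gradient exponents $r$ given by $\frac1r=\frac12+\frac1n$ and by $\frac1r=\frac12+\mu$, followed by H\"older's inequality. This gives
\[
\|F\|_{L^2(\Om)}\le CU^{-1/n}\|\na F\|_{L^2(\Om)},\qquad
\|F\|_{L^{2m/(m-1)}(\Om)}\le CU^{-\mu}\|\na F\|_{L^2(\Om)} .
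\]
By Lemma \ref{legrad} and H\"older's inequality,
\begin{equation}\label{h1}
\iom F^2v^{2/m}|\na w|^2\le CU^{-2\mu}\ln U\iom|\na F|^2 .
\end{equation}
Next, $|\na F|^2\le2v|\na\phi|^2+CF^2|\na w|^2$. Where $v\ge\kappa U^{-\gamma}$ we have $1\le U^{2(\beta+2\gamma)}v^{2/m}$, and elsewhere $F^2\le U^{-2N}v$. Thus
\[
\iom|\na F|^2\le2\iom v|\na\phi|^2+CU^{2(\beta+2\gamma-\mu)}\ln U\iom|\na F|^2+CU^{-2N}I_{1,1},
\]
and for large $U$ the middle term can be absorbed. Finally, $F^2=v\phi^2$ where $v>\kappa$, and $|\na v|^2\le Cv^{2/m}|\na w|^2$. So \eqref{om} and \eqref{h1} yield
\[
\iom\omega\phi^2\le C\Big(U^{2(\beta-\mu)}\ln U+U^{\beta+\gamma-(m-2+\frac2n)}\Big)\iom|\na F|^2 .
\]
Since $\frac1n>\frac1{2m}$, we have $m-2+\frac2n-\mu\ge m-2+\frac1m\ge0$. The bracket is therefore at most $CU^{-\gamma}$, and the lemma follows.
\end{proof}

\section{Uniform boundedness of $u_\e$}

In this section we treat both theorems together. We keep assuming \eqref{H}, with $U$ large, and write $\rho:=u/U\in[0,1]$.

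\subsection{Entropies adapted to the flux}

By \eqref{f1}, using a fixed cut-off supported in $[\frac18,2]$, we find $g\in C^\infty(\R)$ with
\[
g(\xi)=\frac{f_\e(U\xi)}{UD_\e(U\xi)}\quad\text{for }\xi\in[\tfrac14,1],\qquad |g|+|g'|\le C\chi\quad\text{on }\R .
\]
Where $\rho>\frac14$ we then have $c\Lambda\le D_\e(u)\le C\Lambda$ and
\begin{equation}\label{rho}
\rho_t=\na\cdot\Pi+\ell\rho v,\qquad \Pi:=vD_\e(u)\big(\na\rho-g(\rho)\na v\big).
\end{equation}
Let $k=k(z,r)$ be the flow defined by $k_r=g(k)$ and $k(z,0)=z$. Thus $\Pi$ vanishes if $\rho=k(z,v)$ with constant $z$. Each $k(\cdot,r)$ is an increasing diffeomorphism of $\R$, and since $\chi\kappa=U^{-\gamma}$,
\begin{equation}\label{flow}
|k(z,r)-z|+|k_z(z,r)-1|\le C\chi r\le CU^{-\gamma}\qquad\text{for } z\in\R,\ r\in[0,2\kappa].
\end{equation}
To stay in this range of $r$ we truncate $v$. We fix a smooth function $H$ on $[0,\infty)$ with
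\[
H(r)=r\ \text{ for } r\le\kappa,\qquad H'(r)=0\ \text{ for } r\ge2\kappa,\qquad 0\le H'\le1,\qquad |H''|\le C/\kappa,
\]
and define functions $z$ and $y$ on $\overline Q$ by
\[
\rho=k(z,H(v)),\qquad y:=\big(z-\tfrac13\big)_+ .
\]
For large $U$ we have $|z-\rho|\le\frac1{24}$, and hence
\begin{equation}\label{y}
0\le y\le1,\qquad y(\cdot,0)=0,\qquad \{y>0\}\subset\{\rho>\tfrac14\},\qquad \{\rho\ge\tfrac12\}\subset\{y\ge\tfrac18\}.
\end{equation}
Differentiating the definition of $z$ shows that
\begin{equation}\label{flux}
\Pi=vD_\e(u)\Big(k_z\na y-g(\rho)\big(1-H'(v)\big)\na v\Big)\qquad\text{in }\{y>0\}.
\end{equation}
So the taxis term has disappeared where $v\le\kappa$. For integers $j\ge3$ we introduce
\begin{align}
S_j&:=j(j-1)\int_0^\infty\xi^{j-2}\Big(\rho-k\big(\tfrac13+\xi,H(v)\big)\Big)_+d\xi\notag\\
&\phantom{:}=j\int_0^y\xi^{j-1}k_z\big(\tfrac13+\xi,H(v)\big)\,d\xi ,\label{S}
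\end{align}
where the second form follows by integrating by parts. By \eqref{flow} and $H(v)\le v$,
\begin{equation}\label{Sy}
S_j\ge0,\qquad S_j(\cdot,0)=0,\qquad |S_j-y^j|\le C\chi v\,y^j .
\end{equation}
All error terms will be expressed through
\[
\Xi:=\chi v\big(U+|\na w|^2\big)+\Lambda\omega .
\]

\begin{Lemma}\label{leent}
Let $j\ge3$. For all $t\in(0,T)$ and all nonnegative $\psi\in C^1(\overline\Om)$,
\[
\iom\psi\,\p_tS_j+c\Lambda\iom\psi vy^{j-2}|\na y|^2
\le C\iom\psi y^{j-2}\,\Xi+C\iom y^{j-1}|\na\psi|\Big(\Lambda v|\na y|+\sqrt{\Lambda v\,\Xi}\Big).
\]
\end{Lemma}
\begin{proof}
The first expression in \eqref{S} gives $\p_tS_j=jy^{j-1}\rho_t-\Gamma v_t$, where
\[
\Gamma:=j(j-1)H'(v)\int_0^y\xi^{j-2}g\Big(k\big(\tfrac13+\xi,H(v)\big)\Big)d\xi .
\]
Since $v\big(|H''(v)|+\chi H'(v)\big)\le C$, we have
\[
|\Gamma|\le C\chi y^{j-1},\qquad |\na\Gamma|\le C\chi\big(y^{j-2}|\na y|+y^{j-1}|\na w|\big).
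\]
Inserting \eqref{rho} and $v_t=\Delta v-uv$ and integrating by parts, we obtain
\begin{align*}
\iom\psi\,\p_tS_j={}&-j(j-1)\iom\psi y^{j-2}\,\Pi\cdot\na y+\iom\psi v\,\na\Gamma\cdot\na w\\
&+\iom\psi v\big(\Gamma u+j\ell y^{j-1}\rho\big)+\iom\big(\Gamma v\na w-jy^{j-1}\Pi\big)\cdot\na\psi .
\end{align*}
We estimate the four integrands in $\{y>0\}$, using \eqref{par2}. By \eqref{flux} and Young's inequality, there is $c_1>0$ such that
\[
-\Pi\cdot\na y\le-2c_1\Lambda v|\na y|^2+C\Lambda\chi^2\one_{\{v>\kappa\}}v|\na v|^2\le-2c_1\Lambda v|\na y|^2+C\,\Xi .
\]
As $\chi^2/\Lambda\le\chi$ and $y\le1$,
\[
v|\na\Gamma||\na w|\le y^{j-2}\big(c_1\Lambda v|\na y|^2+C\chi v|\na w|^2\big).
\]
As $\chi U\ge1$, we have $v|\Gamma u+j\ell y^{j-1}\rho|\le C\chi Uvy^{j-2}$. Finally, by \eqref{flux} and $\chi\le\Lambda$,
\[
\big|\Gamma v\na w-jy^{j-1}\Pi\big|\le Cy^{j-1}\Big(\Lambda v|\na y|+\sqrt{\Lambda v\,\Xi}\Big).
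\]
Together these bounds prove the lemma.
\end{proof}

\subsection{Smallness of the region of high density}

We now carry out the argument sketched in \eqref{scheme}.

\begin{Lemma}\label{lekey}
For each $N\ge1$ there is $C(N)>0$ such that for large $U$,
\[
\iint_{Q\cap\{u\ge U/2\}}v\le C(N)\,U^{-N}.
\]
\end{Lemma}
\begin{proof}
In this proof $\cN$ stands for any quantity bounded by $C(N)U^{c_*-N}$, where the exponent $c_*$ depends only on $m$, $\alpha$ and $\gamma$. Put $\delta:=\gamma/4$, fix an integer $p\ge3$ with $\delta(p-2)\ge2N$, and let
\[
\theta:=y^p,\qquad W:=\iq v\theta^2,\qquad E:=\Lambda\iq v|\na\theta|^2 .
\]
Both integrals are finite. In view of \eqref{y}, and since $N$ is arbitrary, it suffices to prove that $W\le\cN$.

\medskip\noindent
\textbf{Step 1: averaging over the future.}
With $\lambda=2U\ln C_0$ from Lemma \ref{leharn}, for functions $\phi$ on $Q$ we write
\[
\overline\phi(x,t):=\lambda\int_t^Te^{-\lambda(s-t)}\phi(x,s)\,ds .
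\]
If $\phi\ge0$, then \eqref{harn} and Fubini's theorem give
\begin{equation}\label{av}
\iq v\overline\phi\le2C_0\iq v\phi\qquad\text{and}\qquad \iom(v\overline\phi)(\cdot,0)\le C_0\lambda\iq v\phi .
\end{equation}
We have $0\le\bt\le1$, $\bt(\cdot,T)=0$ and $\p_t\bt=\lambda(\bt-\theta)$. By the Cauchy--Schwarz inequality, $\bt^{\,2}\le\overline{\theta^2}$ and $|\na\bt|^2\le\overline{|\na\theta|^2}$. Therefore
\begin{equation}\label{av2}
\iq v\bt^{\,2}\le CW,\qquad \Lambda\iq v|\na\bt|^2\le CE .
\end{equation}
By \eqref{st}, the integral of $v|\na w|^2$ over $Q\cap\{|\na w|^2>U^{1+\delta}\}$ is at most $C(q)U^{-\delta q}$ for every $q\ge1$. Hence
\begin{equation}\label{av3}
\iq v\big(U+|\na w|^2\big)\big(\theta^2+\bt^{\,2}\big)\le CU^{1+\delta}W+\cN .
\end{equation}
By \eqref{y}, Lemma \ref{lehardy} applies to $\phi=\theta(\cdot,s)$ for each $s$. Averaging the result in $s$, we see that at every time $t\in[0,T]$,
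\[
\iom\omega\bt^{\,2}\le CU^{-\gamma}\iom v\,\overline{|\na\theta|^2}+CU^{-N}I_{1,1}.
\]
We combine this with the case $s=t$ of Lemma \ref{lehardy}, and with \eqref{av} and \eqref{st}, to get
\begin{equation}\label{av4}
\Lambda\iq\omega\big(\theta^2+\bt^{\,2}\big)+\frac\Lambda U\iom\big(\omega\bt^{\,2}\big)(\cdot,0)\le CU^{-\gamma}E+\cN .
\end{equation}

\medskip\noindent
\textbf{Step 2: $\theta$ varies little in space and time.}
Let
\[
Z:=\lambda\iq(\theta-\bt)^2+\frac12\iom\bt^{\,2}(\cdot,0),\qquad
M:=\iq\big(y^{2p-4}+\bt^{\,2}\big)\,\Xi .
\]
Integrating Lemma \ref{leent} in time with $j=2p$ and $\psi=1$, we obtain $E\le CM$ by \eqref{Sy}. Next we take $j=p$ and $\psi=\bt(\cdot,t)$. Young's inequality and \eqref{av2} then yield
\[
\iq\bt\,\p_tS_p\le C\iq\big(\bt y^{p-2}+y^{2p-2}\big)\,\Xi+C\Lambda\iq v\big(|\na\bt|^2+|\na\theta|^2\big)\le CM .
\]
Since $S_p(\cdot,0)=0$ and $\bt(\cdot,T)=0$, and since $\lambda\theta(\theta-\bt)=\lambda(\theta-\bt)^2-\frac12\p_t\bt^{\,2}$, the left side equals
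\[
\lambda\iq S_p\,(\theta-\bt)=Z+\lambda\iq(S_p-\theta)(\theta-\bt).
\]
By \eqref{Sy}, the modulus of the last term is at most $C\chi U\iq v(\theta^2+\bt^{\,2})\le CM$. Thus
\[
E+Z\le CM .
\]
To estimate $M$ we distinguish whether $y^4\ge U^{-\delta}$ or not, which gives
\[
y^{2p-4}\le U^\delta\theta^2+U^{-N}\one_{\{y>0\}} .
\]
As $Uv\le4uv$ in $\{y>0\}$, it follows from \eqref{basic} and \eqref{st} that $U^{-N}\iint_{\{y>0\}}\Xi\le\cN$. By \eqref{av3} and \eqref{av4}, therefore,
\[
M\le C\chi U^{1+2\delta}W+CU^{\delta-\gamma}E+\cN .
\]
For large $U$ the term with $E$ can be absorbed, and we arrive at
\begin{equation}\label{up}
E+Z\le C\chi U^{2\delta}\cdot UW+\cN .
\end{equation}

\medskip\noindent
\textbf{Step 3: consumption forces $\theta$ to vary.}
We multiply the identity $uv=\Delta v-v_t$ by $\bt^{\,2}$ and integrate by parts:
\[
\iq uv\bt^{\,2}=\iom\big(v\bt^{\,2}\big)(\cdot,0)+2\lambda\iq v\bt(\bt-\theta)-2\iq v\bt\,\na\bt\cdot\na w .
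\]
Let $Y:=\lambda\iq v(\theta-\bt)^2+\iom(v\bt^{\,2})(\cdot,0)$. By \eqref{y} and \eqref{H},
\[
U\theta^2\le4u\theta^2\le8u\bt^{\,2}+8U(\theta-\bt)^2 .
\]
The Cauchy--Schwarz inequality, \eqref{av2} and \eqref{av3} thus give
\[
UW\le CY+C(UW)^{1/2}Y^{1/2}+C\Big(\frac E\Lambda\Big)^{1/2}\big(U^{1+\delta}W+\cN\big)^{1/2},
\]
and so $UW\le CY+CU^\delta E/\Lambda+\cN$. By \eqref{om} we have $v\le\kappa+\frac{\kappa\Lambda}U\omega$, so that \eqref{av4} implies $Y\le2\kappa Z+C\kappa E+\cN$. Since $\Lambda^{-1}\le\kappa$, we conclude that
\begin{equation}\label{down}
UW\le C\kappa U^\delta(E+Z)+\cN .
\end{equation}

Finally, \eqref{up}, \eqref{down} and $\chi\kappa=U^{-4\delta}$ show that $UW\le CU^{-\delta}\cdot UW+\cN$. For large $U$ this gives $W\le\cN$.
\end{proof}

\subsection{Uniform $L^\infty$ bounds}

By Lemma \ref{lekey} we can now afford to lose any fixed power of $U$. A crude De Giorgi iteration with respect to the measure $v\,dx\,dt$ is therefore sufficient.

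\begin{Lemma}\label{ledg}
For large $U$, \eqref{H} implies that $u\le\frac34U$ in $\overline Q$.
\end{Lemma}
\begin{proof}
For integers $i\ge0$ let
\[
h_i:=\tfrac34-2^{-i-2},\qquad \phi_i:=(\rho-h_i)_+,\qquad A_i:=Q\cap\{\rho>h_i\},\qquad a_i:=\iint_{A_i}v .
\]
We test \eqref{rho} by $\phi_i$. In $A_i$ we have $D_\e(u)\ge1$ and $D_\e(u)g(\rho)^2\le C\Lambda\chi^2\le CU^m$, because $\beta<\frac12$. Moreover, $|\na(\sqrt v\phi_i)|^2\le2v|\na\phi_i|^2+v\phi_i^2|\na w|^2$. Young's inequality thus yields
\[
M_i:=\sup_{t\in(0,T)}\iom\phi_i^2+\int_0^T\|\sqrt v\phi_i\|_{W^{1,2}(\Om)}^2
\le CU^m\iint_{A_i}v\big(1+|\na w|^2\big).
\]
By \eqref{basic} and \eqref{st} we have $\iint_{A_0}v(1+|\na w|^2)^{n+2}\le CU^{n+1}$, and so H\"older's inequality gives $M_i\le CU^{m+1}a_i^{(n+1)/(n+2)}$. Since $\phi_i\ge2^{-i-3}$ in $A_{i+1}$, the Sobolev inequality shows that
\[
8^{-i-3}a_{i+1}\le\iq v\phi_i^{2+\frac2n}
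\le\int_0^T\|\sqrt v\phi_i\|_{L^{2n/(n-1)}(\Om)}^2\|\phi_i\|_{L^2(\Om)}^{2/n}\le CM_i^{1+\frac1n}.
\]
With $\vartheta:=\frac1{n(n+2)}$ and some constant $C_1$, this means that
\[
a_{i+1}\le C_1U^{2m+2}\,8^i\,a_i^{1+\vartheta}\qquad\text{for all } i\ge0 .
\]
By induction, $a_i\le8^{-i/\vartheta}a_0$ for all $i$, provided that $a_0\le(C_1U^{2m+2})^{-1/\vartheta}8^{-1/\vartheta^2}$. Lemma \ref{lekey} with $N=(2m+3)/\vartheta$ ensures this condition for large $U$. Hence $a_i\to0$. As $v$ is positive, it follows that $\rho\le\frac34$.
\end{proof}

\section{Proof of Theorem \ref{th1} and Theorem \ref{th2}}

We restore the index $\e$.

\begin{Lemma}\label{leglobal}
There is $C(K)>0$ such that for all $\e\in(0,1)$ we have $T_{\max,\e}=\infty$ and, for all $t>0$,
\[
\|u_\e(\cdot,t)\|_{L^\infty(\Om)}+\|v_\e(\cdot,t)\|_{W^{1,\infty}(\Om)}\le C(K),\qquad
v_\e(\cdot,t)\ge e^{-C(K)t}\min_{\overline\Om}v_0 .
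\]
\end{Lemma}
\begin{proof}
Fix $U>K$ so large that Lemma \ref{ledg} applies. This choice is independent of $\e$ and $T$. If $\|u_\e(\cdot,t)\|_{L^\infty(\Om)}$ reached the value $U$ at a first time $T<T_{\max,\e}$, then \eqref{H} would hold, and Lemma \ref{ledg} would give the contradiction $U\le\frac34U$. Hence $u_\e<U$, and $T_{\max,\e}=\infty$ by Lemma \ref{lelocal}. The bounds for $v_\e$ follow from the smoothing properties of the Neumann heat semigroup and from comparison.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Let $T>0$. We test the first equation in \eqref{se} by $(u_\e+\e)^m$. By Lemma \ref{leglobal} and Young's inequality, $(u_\e+\e)^m$ is bounded in $L^2((0,T);W^{1,2}(\Om))$. Consequently $u_{\e t}$ and $v_{\e t}$ are bounded in $L^2((0,T);(W^{1,2}(\Om))^*)$. Since $|a-b|^m\le|a^m-b^m|$ for $a,b\ge0$, the family $(u_\e)$ is also bounded in $L^{2m}((0,T);W^{s,2m}(\Om))$ for $0<s<\frac1m$. The Aubin--Lions lemma and a diagonal argument provide a sequence $\e=\e_j\searrow0$ along which
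\begin{align*}
&u_\e\to u\quad\text{and}\quad v_\e\to v&&\text{a.e. in }\Om\times(0,\infty),\\
&\na(u_\e+\e)^m\rightharpoonup\na u^m&&\text{in } L^2_{loc}(\overline\Om\times[0,\infty)),\\
&\na v_\e\stackrel*\rightharpoonup\na v&&\text{in } L^\infty(\Om\times(0,\infty)).
\end{align*}
In addition, $f_\e(u_\e)\to f(u)$ boundedly and a.e., and the initial data converge in $L^1(\Om)$. We may therefore pass to the limit in the weak form of \eqref{se}. The pair $(u,v)$ is a global weak solution in the sense of Definition \ref{def}, and it inherits the bounds from Lemma \ref{leglobal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here constants may also depend on $\iom u_0>0$. Since $u_\e\le C$ and $\iom u_\e\ge\iom u_0$, Poincar\'e's inequality gives
\[
\iom v_\e^2\le C\iom\big(|\na v_\e|^2+u_\e v_\e^2\big)=-\frac C2\,\frac d{dt}\iom v_\e^2 .
\]
Thus $v_\e$ decays exponentially in $L^2(\Om)$, and by semigroup smoothing $\|v_\e(\cdot,t)\|_{W^{1,\infty}(\Om)}\le Ce^{-ct}$. For $\psi\in C_0^\infty(\Om)$ it follows that
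\[
\Big|\frac d{dt}\iom u_\e\psi\Big|
=\Big|\iom\Big(\frac1m(u_\e+\e)^m\,\na\cdot(v_\e\na\psi)+f_\e(u_\e)v_\e\na v_\e\cdot\na\psi+\ell u_\e v_\e\psi\Big)\Big|
\le C(\psi)e^{-ct}.
\]
We integrate in time and let $\e=\e_j\searrow0$. Then $\iom u(\cdot,t)\psi$ converges as $t\to\infty$ outside a null set of times. Using this for a countable set of $\psi$ that is dense in $L^1(\Om)$, together with \eqref{bound}, we obtain the claim.
\end{proof}

\end{document}
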